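# Densification effects on the Boson peak in vitreous silica: rigorous results for two network models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the Boson peak depends on densification in two three-dimensional harmonic models of a network glass, with no effective-medium approximation and for arbitrarily large samples. Densification raises the stiffness $\epsilon$ of the weak interactions and adds strong constraints. If the tetrahedra are preserved and contacts close with probability $p$, the position of the peak is of order $\sqrt\epsilon+p$ and its height is the inverse square of this. The result is unconditional for the ideal cristobalite network and rests on three spectral conditions for other networks. If the network is rebonded, we solve the statics exactly on an arbitrary amorphous structure. For an excess $\delta$ of constraints the height is then of order $1/(\epsilon+\delta\sqrt\epsilon)$, while the position never exceeds a multiple of $\sqrt\epsilon$. This suppression without a shift contradicts effective-medium theory, although that theory gives the exact elastic constants of the model.

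PACS numbers: 61.43.Fs, 63.50.+x, 62.50.+p

## I. Introduction

Silica glass can be permanently densified by about 20%, and this strongly affects its Boson peak (BP), the maximum of the reduced density of states $g(\nu)/\nu^2$. Early experiments were interpreted either as a shift of the BP [1] or as its suppression [2]. Jund and Jullien [3] simulated 648 atoms at four densities and found that the peak moves up and weakens. The size of their samples and the quenching rate limited them to this trend. It was found later that the BP follows the Debye frequency in a densified silicate [4], but not in a compressed polymer [5] or in silica [6]. The peak of the glass also resembles that of the crystal of similar density [7].

A pressure law has been derived from interacting quasilocal oscillators [8]. A more microscopic approach starts from the fact that corner-sharing tetrahedra are isostatic, with as many constraints as degrees of freedom. Their spectrum is flat down to zero frequency [9], and Wyart argued that the BP marks the frequency below which the other interactions remove this plateau [10]. Large simulations support this picture [11].

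Let $\epsilon$ be the relative stiffness of the weak interactions and $\delta$ the excess of strong constraints. In the absence of prestress, effective-medium theory (EMT) places the peak at $\delta+\sqrt\epsilon$, with height $(\delta+\sqrt\epsilon)^{-2}$ [12]. The coherent potential approximation gives a similar shift for randomly braced planar lattices [13]. These approximations are uncontrolled, and EMT is known to be incorrect near the rigidity threshold of the diluted lattice on which it is formulated [12]. Eigenvalue inequalities have been used to obtain the direction in which disorder displaces the spectrum [14], but we know of no proof of a law for the position and height of the peak.

Here we prove such laws for two modes of densification. For a *frozen* network we establish the conjectured exponents and find a low-frequency tail that EMT misses. For a *rebonded* network we obtain the elastic constants exactly, together with a law for the BP that differs from the EMT prediction. Shift and suppression turn out to be distinct effects.

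## II. Models

We consider atoms in a periodic box. The mass-weighted displacement $u$ is taken modulo translations and has $n$ components. There are $M=mn$ local constraints $b$, such as pair distances or angles, each with energy $k_b(v_b\cdot u)^2/2$. The dynamical matrix is

$$H=H_0+\sum_b k_b\,v_bv_b^T ,\qquad V=\sum_b v_bv_b^T\le1 . \tag{1}$$

Here $H_0\ge0$ is a permanent backbone, and the bound on $V$ fixes the unit of frequency. The constraints in a random set $S$ are strong, $k_b=1$. The others are weak, $k_b=\epsilon$ with $0<\epsilon\le1/4$. Densification increases $\epsilon$, as the voids shrink, and enlarges $S$, as the coordination rises.

Let $N(\nu)=\int_0^\nu g$ be the mean fraction of eigenvalues of $H$ that do not exceed $\nu^2$. We study

$$B(\nu)=N(\nu)/\nu^3,\qquad I(\nu)=N(\nu)/\nu^2 .$$

Up to numerical factors these are running averages of $g/\nu^2$ and $g/\nu$, the functions compared with neutron and Raman data in Ref. [3].

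Below, $a\le1$ and $A\ge m$ are fixed positive constants. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ when this holds both ways. The constants $c,C$ depend neither on the sample size nor on the parameters of densification. The geometry may change with density provided that the conditions below keep the same constants.

In the **frozen network**, which represents cold compression, $H_0$ describes the tetrahedra. The $b$ are possible contacts, and each is closed (strong) independently with probability $p\le1/2$. Let $N_t$ be the counting function of $H_t=H_0+tV$, in which all contacts have stiffness $t$. We require, for $\epsilon\le t\le1/2$:

- **(F1)** $N_\epsilon(\nu)\le A\nu$ for all $\nu$, and $N_\epsilon(\nu)\ge a\nu$ for $2\sqrt\epsilon\le\nu\le1$.
- **(F2)** $N_t(\nu)\le A\nu^3t^{-\beta}$ for $\nu\le a\sqrt t$, with a fixed $\beta\in[0,1)$.
- **(F3)** $\gamma(t)\equiv\max_b v_b^TH_t^{-1}v_b\le A/\sqrt t$.

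The first condition is the plateau of the undensified solid and the second is a Debye bound below it. The third says that no contact is much softer than the average allowed by the first two. None involves the random contacts. At the end of Sec. III we prove all three, with $\beta=0$, for ideal cristobalite. For an amorphous backbone they remain assumptions. A plateau is seen numerically [9,11], and EMT suggests $\beta=3/4$.

In the **rebonded network**, which represents hot compression, $H_0=0$ and all strong constraints are chosen anew, with probability

$$P(S)\propto x^{|S|}(1-x)^{M-|S|}\det H ,\qquad 0<x\le1/2 . \tag{2}$$

The determinant penalizes networks that waste constraints in one region and leave another floppy. The parameter $x$ sets the excess $\delta=\langle|S|\rangle/n-1$, and we take $\delta\ge0$. We require only that the fully bonded structure $V$ be an ordinary elastic solid:

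- **(R1)** $m\ge1+a$, and the ordered eigenvalues of $V$ satisfy $a(j/n)^{2/3}\le\lambda_j\le A(j/n)^{2/3}$.
- **(R2)** Each atom $i$ enters at most $A$ constraints, whose contribution to $V$ we call $V_i$. Any $u$ can be modified on atom $i$ alone so that $u^TV_iu\le A\,u^T(V-V_i)u$.

Thus $V$ has a Debye spectrum and stays rigid around a vacancy. We show at the end of Sec. III that these conditions can be met on any amorphous structure without overlaps or large holes.

## III. Results

**Theorem 1 (frozen network).** *Assume (F1)–(F3) and let $\nu_c=\sqrt\epsilon+p$. Then*

$$B(\nu)\lesssim\min\left(\frac1{\nu^{2}},\ \frac1{\nu_c^{2\beta}}+\frac{\nu}{\nu_c^{3}}\right),\qquad B(\nu)\gtrsim\frac1{\nu^{2}}\ \text{ for }C\nu_c\le\nu\le1. \tag{3}$$

*Hence, for small $\nu_c$, $B_{\max}\asymp\nu_c^{-2}$ and $I_{\max}\asymp\nu_c^{-1}$, and each function exceeds half its maximum only at frequencies $\nu\asymp\nu_c$.*

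*For ideal cristobalite, in the limit of a large box and for $2\sqrt\epsilon\le\nu\le1$, one has in addition*

$$\nu^3+\nu e^{-Cp/\nu}\ \lesssim\ N(\nu)\ \lesssim\ \nu^3+\nu e^{-cp/\nu}. \tag{4}$$

The difficulty is to show that a few contacts placed at random do remove the lowest modes. We use the following inequality, which holds for any backbone. Its proof combines the idea of Bruggeman's differential scheme [15] with the traces of inverse powers used in matrix sparsification [16].

**Lemma.** *Let $r\ge1$ be an integer, $s\ge0$ and $\epsilon\le\kappa\le1/2$. If $p\ge r\int_\epsilon^\kappa[2+\gamma(t)]\,dt$, then*

$$\langle\mathrm{Tr}\,(H+s)^{-r}\rangle\le\mathrm{Tr}\,(H_\kappa+s)^{-r}. \tag{5}$$

*Proof.* Start with all contacts open and of stiffness $t=\kappa$, and lower $t$ continuously to $\epsilon$. During a step $dt$, let each open contact close independently with probability $r[2+\gamma(t)]dt$. A closed contact keeps the stiffness 1. Let $G$ be the inverse of the current matrix plus $s$. Since that matrix is at least $H_t$, we have $v_b^TGv_b\le\gamma(t)$.

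Lowering $t$ by $dt$ increases $\mathrm{Tr}\,G^r$ by $r\,dt\sum_{b\ \rm open}v_b^TG^{r+1}v_b$. Closing $b$ replaces $G$ by

$$G'=G-\frac{Gv_bv_b^TG}{(1-t)^{-1}+v_b^TGv_b}.$$

In an eigenbasis of $G'$, Jensen's inequality gives $(G^{r-1})_{jj}\ge(G_{jj})^{r-1}\ge(G'_{jj})^{r-1}$. Thus $\mathrm{Tr}\,G^{r-1}G'\ge\mathrm{Tr}\,G'^r$, and

$$\mathrm{Tr}\,G^r-\mathrm{Tr}\,G'^r\ge\mathrm{Tr}\,G^{r-1}(G-G')\ge\frac{v_b^TG^{r+1}v_b}{2+\gamma(t)}.$$

On average the closures compensate the softening, so $\langle\mathrm{Tr}\,G^r\rangle$ never increases. At $t=\epsilon$ the contacts are closed independently with probability $1-\exp(-r\int[2+\gamma]dt)\le p$. Closing more of them can only lower the trace. ∎

*Proof of Eq. (3).* The matrix $H-H_\epsilon$ is nonnegative and has rank at most $|S|$. By interlacing, which is the counting argument of Ref. [10],

$$N_\epsilon(\nu)-mp\le N(\nu)\le N_\epsilon(\nu).$$

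With (F1) this gives both bounds in $\nu^{-2}$.

By (F3), $2+\gamma(t)\le(2+A)/\sqrt t$. The lemma therefore applies with $r=2$ and $\sqrt\kappa=\sqrt\epsilon+p/(8+4A)\asymp\nu_c$. Taking $s=\nu^2$,

$$N(\nu)\le\frac{4\nu^4}{n}\langle\mathrm{Tr}\,(H+\nu^2)^{-2}\rangle\le16\nu^4\int_0^\infty\frac{wN_\kappa(w)\,dw}{(w^2+\nu^2)^3}.$$

We use (F2) for $w\le a\sqrt\kappa$, and $N_\kappa(w)\le N_\epsilon(w)\le Aw$ above. This yields

$$N(\nu)\le3\pi A\,\frac{\nu^3}{\kappa^{\beta}}+\frac{16A}{3a^3}\,\frac{\nu^4}{\kappa^{3/2}},$$

which is the remaining bound. ∎

Equation (4) is proved below with the other properties of cristobalite. We turn first to the second model.

**Theorem 2 (rebonded network).** *Assume (R1) and (R2). For every sample size,*

$$\langle H^{-1}\rangle=(\mu V)^{-1}, \tag{6}$$

*where $\mu\asymp\delta+\sqrt\epsilon$ is the positive root of*

$$(m-1)\mu^2-[(1-\epsilon)\delta+(m-2)\epsilon]\,\mu-\epsilon=0. \tag{7}$$

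*The spectrum obeys*

$$N(\nu)\lesssim\min\left(\frac{\nu^3}{\mu\sqrt\epsilon},\ \frac{\nu^2}{\mu},\ \nu\right),\qquad N(\sqrt\epsilon)\ge c\,\frac{\epsilon}{\mu}-\frac3n . \tag{8}$$

*Hence, for $n\ge C\mu/\epsilon$,*

$$B_{\max}\asymp B(\sqrt\epsilon)\asymp\frac1{\epsilon+\delta\sqrt\epsilon},\qquad I_{\max}\asymp I(\sqrt\epsilon)\asymp\frac1{\delta+\sqrt\epsilon}. \tag{9}$$

*Moreover $B$ exceeds half its maximum only for $\nu\lesssim\sqrt\epsilon$, and $I$ only for $\sqrt\epsilon\lesssim\nu\lesssim\mu$.*

*Proof.* (i) *Statics.* Put $\mu=x+(1-x)\epsilon$. For any matrix $X$, $\det(H+X)$ is affine in each $k_b$, because $v_bv_b^T$ has rank one. Its average over independent $k_b$ of mean $\mu$ is therefore $\det(\mu V+X)$. In the ensemble (2) this reads

$$\langle\det(1+XH^{-1})\rangle=\det(1+XV^{-1}/\mu). \tag{10}$$

The term linear in $X$ is Eq. (6). This step is the determinantal averaging identity of Dereziński and Mahoney [17].

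By the Cauchy–Binet formula, $\det H=\sum_TD_T^2\prod_{b\in T}k_b$. Here $T$ runs over the sets of $n$ constraints, and $D_T$ is the determinant of their vectors. The ensemble can thus be generated in two steps:

1. Draw an isostatic frame $T$ with probability $D_T^2/\det V$, a determinantal measure in the sense of Ref. [18].
2. Make each constraint strong independently, with probability $x/\mu$ inside $T$ and $x$ outside.

It follows that $1+\delta=x/\mu+(m-1)x$. Inserting $x=(\mu-\epsilon)/(1-\epsilon)$ gives Eq. (7). The bracket in that equation lies between $3\delta/4-\epsilon$ and $\delta+A\epsilon$, so the positive root is $\asymp\delta+\sqrt\epsilon$.

(ii) *The bound in $\nu^2$.* Let $\tau=\mathrm{Tr}\,V^{-1}/n$, which satisfies $1\le\tau\le3/a$. Then $N(\nu)\le\nu^2\langle\mathrm{Tr}\,H^{-1}\rangle/n=\tau\nu^2/\mu$.

(iii) *The bound in $\nu^3$.* Let $G=H^{-1}$. Let $\Pi$ project on the eigenvectors of $V$ with $\lambda_j\le2\nu^2/\epsilon$, and let $\Pi'=1-\Pi$. From $(\Pi-\Pi')G(\Pi-\Pi')\ge0$ we get

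$$G\le2\Pi G\Pi+2\Pi'G\Pi'.$$

Since $H\ge\epsilon V$, all eigenvalues of the second block are below $\nu^{-2}$. The number of eigenvalues of $G$ that reach $\nu^{-2}$ is therefore at most $2\nu^2\,\mathrm{Tr}\,\Pi G\Pi$.

By (R1), the sum of $1/\lambda_j$ over $\lambda_j\le\Lambda$ is at most $3na^{-3/2}\sqrt\Lambda$. Averaging with Eq. (6) gives

$$N(\nu)\le\frac{6\sqrt2}{a^{3/2}}\,\frac{\nu^3}{\mu\sqrt\epsilon}.$$

(iv) *The bound in $\nu$.* We may take $\nu\le1$. As in (i),

$$Z(y,s)\equiv\sum_Sy^{|S|}\det(H+s)=(1+y)^M\det(\mu_yV+s),\qquad\mu_y=\frac{y+\epsilon}{1+y}.$$

Let $y_0=x/(1-x)\le1$ and $y=y_0+\nu$. The ratio $Z(y,\nu^2)/Z(y_0,0)$ is the mean of $(y/y_0)^{|S|}\det(1+\nu^2G)$. Jensen's inequality gives

$$\langle|S|\rangle\ln\frac y{y_0}+\langle\ln\det(1+\nu^2G)\rangle\le(M-n)\ln\frac{1+y}{1+y_0}+n\ln\frac{y+\epsilon}{y_0+\epsilon}+\frac{n\tau\nu^2}{\mu_y}.$$

Since $\langle|S|\rangle\ge n$, the first term on the left is at least the second term on the right. Each mode below $\nu$ contributes at least $\ln2$ to the logarithm of the determinant, and $\mu_y\ge\nu/3$. Hence $N(\nu)\ln2\le(m-1+3\tau)\nu$.

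(v) *The lower bound.* Fix an atom $i$, and let $n_i$ be the number of its constraints that belong to $T$. The Cauchy–Binet formula gives

$$\langle z^{n_i}\rangle=\frac{\det[V+(z-1)V_i]}{\det V}=\prod_\theta(1-\theta+\theta z),$$

where the $\theta\in[0,1]$ are the eigenvalues of $V_iw=\theta Vw$. At most $A$ of them are nonzero.

The three displacements of atom $i$ alone have $\theta=1$. The other eigenvectors can be taken $V$-orthogonal to these, which means that they minimize $w^TV_iw$ over the displacement of $i$. By (R2) they have $\theta\le A/(1+A)$. Thus $n_i=3$ with probability at least $(1+A)^{-A}$.

Given such a frame, choose one of these three constraints. It is weak with probability $(1-x)\epsilon/\mu$. With probability at least $2^{-A}\epsilon/\mu$, both this constraint and all those of $i$ outside $T$ are weak. Atom $i$ then has at most two strong constraints and can move in some direction without straining them.

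The motions so obtained for different atoms are linearly independent, and at most three dimensions are lost modulo translations. On their span, $u^THu=\epsilon\,u^TVu\le\epsilon|u|^2$. The min–max principle completes Eq. (8), from which the remaining statements follow. ∎

Equation (6) also describes a typical large sample. Choose any $J$ normalized eigenvectors $e_j$ of $V$. Let $F$ be the matrix with columns $\sqrt{\mu\lambda_j}\,e_j$, and let $K=F^TH^{-1}F$, so that $0\le K\le\mu/\epsilon$. Equation (10) with $X=zFF^T$ gives $\langle\det(1+zK)\rangle=(1+z)^J$. The terms in $z$ and $z^2$ show that $\mathrm{Tr}\,K/J$ has mean 1 and variance

$$\frac{\langle\mathrm{Tr}\,K^2\rangle-J}{J^2}\le\frac{\mu}{\epsilon J}.$$

The compliance averaged over many long waves is therefore deterministic. The elastic constants are $\mu$ times those of $V$, and the Debye level $B_D$ computed from them is exactly $\mu^{-3/2}$ times that of $V$.

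It remains to verify the conditions of Sec. II.

*Ideal cristobalite.* We place unit masses on the oxygen sites, which form a pyrochlore lattice of $L^3$ primitive cells with $L\ge\epsilon^{-1/2}$. The edges of the tetrahedra carry unit springs. The contacts may be any periodic, finite-range family of springs whose only zero-energy Bloch waves are the translations. All pairs within a sufficiently large distance will do.

As in the kagome lattice [19], the edges line up into straight chains. There are $6L^2$ chains of $2L$ sites, along six directions $\mathbf e$. Each site lies on three chains at mutual angles of $60^\circ$. The components $\xi=\mathbf e\cdot\mathbf u$ are therefore coordinates, with $|u|^2/2\le|\xi|^2\le2|u|^2$, and

$$u^TH_0u=\sum_{\rm chains}\sum_j(\xi_{j+1}-\xi_j)^2 .$$

Comparison with independent chains gives $N_0(\nu)\asymp\nu+1/L$ for $\nu\le1$.

Consider next a Bloch wave $\mathbf U_\alpha e^{i\mathbf q\cdot\mathbf r}$, where $\alpha$ labels the sublattice. Two consecutive edges $\pm\mathbf d$ of a chain contribute the squared moduli of $\mathbf e\cdot(\mathbf U_{\alpha'}e^{\pm i\mathbf q\cdot\mathbf d}-\mathbf U_\alpha)$. Taking the difference of these two amplitudes,

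$$U^\dagger H_0(\mathbf q)U\ge2\sum_{\mathbf e}\sin^2(\mathbf q\cdot\mathbf d)\,|\mathbf e\cdot\mathbf U_{\alpha'}|^2 .$$

The six matrices $\mathbf e\mathbf e^T$ span the symmetric matrices. For small $q$ the right side is thus $\gtrsim q^2|U|^2$ when $U$ is a uniform translation, and also when $U$ lies within a small fixed angle of one. For all other $U$, and for all other $\mathbf q$ in the Brillouin zone, continuity and compactness give $U^\dagger V(\mathbf q)U\gtrsim|U|^2$. Therefore

$$H_t(\mathbf q)\gtrsim\min(q^2,t),$$

and the optical modes at $\mathbf q=0$ have eigenvalues $\gtrsim t$.

Counting wave vectors proves (F2) with $\beta=0$. Together with $N_\epsilon\le N_0$, and $N_\epsilon(\nu)\ge N_0(\nu/2)$ for $\nu\ge2\sqrt\epsilon$, this proves (F1). Since the $L^3$ translates of a contact are equivalent,

$$\gamma(t)\le L^{-3}\,\mathrm{Tr}\,VH_t^{-1}\lesssim\int_0^\infty N_t(w)\,w^{-3}dw\lesssim t^{-1/2},$$

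which is (F3). Giving the edges arbitrary stiffnesses between two positive bounds changes only the constants.

*Proof of Eq. (4).* For the upper bound take $\sqrt\kappa=2\nu/a$ and $r=\lfloor p/[(4+2A)\sqrt\kappa]\rfloor$. If $r<2$, the bound follows from (F1). Otherwise restrict all matrices to the span of the modes of $H_\kappa$ with frequency above $2\nu$. By interlacing and (F2), this changes $N$ by $O(\nu^3)$. It does not increase $\gamma$, because $v^TH_t^{-1}v=\max_u(2v\cdot u-u^TH_tu)$. The lemma with $s=0$ then gives

$$N(\nu)\lesssim\nu^3+\int_{w>2\nu}(\nu/w)^{2r}dN_\kappa(w)\lesssim\nu^3+4^{-r}\nu .$$

For the lower bound, $N\gtrsim\nu^3$ follows from the acoustic branches of the periodic matrix $H_0+V\ge H$. The second term comes from Lifshitz's rare-region argument [20]. Cut the chains into segments of $\ell=\lceil2\pi/\nu\rceil$ edges. There are $\gtrsim n\nu$ segments, and each is touched by no closed contact with probability at least $(1-p)^{C\ell}$.

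On each untouched segment take the trial function $\xi_j=\sin(\pi j/\ell)$, with all other $\xi$ equal to zero. On the span of these functions,

$$u^THu\le(\pi/\ell)^2|\xi|^2+\epsilon|u|^2\le\nu^2|u|^2 ,$$

and the min–max principle gives the bound. ∎

*Amorphous structures.* Take any arrangement of atoms with masses between two positive bounds, a minimum distance $d_0$, and no empty sphere of radius $d_1$. Join all pairs closer than $100d_1$ by identical springs, a cutoff chosen only to shorten the argument. The conditions on the numbers of constraints are then clear.

Tile the box with cubes $Q$ of side close to $20d_1$. Each contains two disjoint, nearly regular tetrahedra of atoms. Let $R_Q$ be the infinitesimal rigid motion that best fits $u$ on one of them. An atom $j$ in $Q$ or in an adjacent cube is held by four springs to this tetrahedron. Hence $|\mathbf u_j-R_Q(\mathbf r_j)|^2$ is at most a constant times the energy of these four springs and of the six edges. The squared difference between the $R_Q$ of adjacent cubes is then also bounded by the local energy. The tetrahedra can be chosen to avoid a given atom $i$, and moving $i$ with the rigid motion of its cube gives (R2).

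Now glue the $R_Q$ with a smooth partition of unity. This gives a periodic field $\mathbf U$, linear in $u$. Let $\mathbf U_j$ be its mean over the ball of diameter $d_0$ around atom $j$. By the preceding bounds, both $\sum_j|\mathbf u_j-\mathbf U_j|^2$ and the integrated squared strain of $\mathbf U$ are $\lesssim u^TVu$.

If the Fourier components of $\mathbf U$ with $q\le q_0$ vanish, Parseval's identity gives $|u|^2\lesssim(1+q_0^{-2})\,u^TVu$. The component $q=0$ is removed by a translation, and the others impose $O(nq_0^3)$ linear conditions. The min–max principle gives the lower bound in (R1). Smooth trial displacements with disjoint supports give the upper bound.

## IV. Discussion

The table collects the orders of magnitude. In the rebonded network with $\delta\lesssim\sqrt\epsilon$ the position is that of the maximum of $I$, as in Ref. [3]. For $\delta\gg\sqrt\epsilon$ it is that of $B$. In the frozen network it applies to both.

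| | position | $B_{\max}$ | $I_{\max}$ | Debye level |
|---|---|---|---|---|
| frozen | $\sqrt\epsilon+p$ | $(\sqrt\epsilon+p)^{-2}$ | $(\sqrt\epsilon+p)^{-1}$ | $\lesssim(\sqrt\epsilon+p)^{-2\beta}$ |
| rebonded, $\delta\lesssim\sqrt\epsilon$ | $\sqrt\epsilon$ | $\epsilon^{-1}$ | $\epsilon^{-1/2}$ | $\epsilon^{-3/4}$ |
| rebonded, $\delta\gg\sqrt\epsilon$ | $\lesssim\sqrt\epsilon$ | $(\delta\sqrt\epsilon)^{-1}$ | $\delta^{-1}$ | $\delta^{-3/2}$ |

As long as $p$ and $\delta$ are at most of order $\sqrt\epsilon$, the two models obey the same laws. The peak moves up as $\sqrt\epsilon$, and its Raman intensity falls as the inverse of its position. This gives a definite form to the trend of Ref. [3]. It is also consistent with the similar spectra found there for cold-compressed and melt-quenched samples.

The models separate when the added constraints dominate. In the frozen network the plateau is emptied from below and the peak moves linearly with $p$. Its lower side is the exponential tail of Eq. (4). For small enough $\epsilon$ this tail exceeds the Debye term down to $\nu\asymp p/\ln(1/p)$, whereas EMT finds a Debye-like spectrum up to a sharp onset [12].

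In the rebonded network the height of the peak falls as $1/\delta$, but its position cannot follow $\delta$. A fraction of order $\epsilon/\mu$ of the modes stays at or below $\sqrt\epsilon$, and step (v) shows that locally floppy atoms suffice to supply them. EMT overestimates the position by a factor of at least order $\delta/\sqrt\epsilon$, and underestimates the height by a factor of that order.

This failure is purely dynamical. By step (i), the fractions of strong and weak constraints are

$$\frac{x[1+(m-1)\mu]}{m\mu}\quad\text{and}\quad\frac{(1-x)[\epsilon+(m-1)\mu]}{m\mu}.$$

With these weights the average of $(k-\mu)/[k+(m-1)\mu]$ vanishes, which is the static EMT equation [15,21]. Agreement of EMT with the elastic constants is therefore no guarantee for its prediction of the BP.

The rebonded network also obeys the exact sum rule

$$\int_0^\infty\frac{g(\nu)}{\nu^2}\,d\nu=2\int_0^\infty B(\nu)\,d\nu=\frac\tau\mu .$$

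At fixed geometry, the area under the reduced spectrum times the shear modulus is thus unchanged by densification. By Eq. (8), 90% of the area under $B$ lies in a range $\sqrt\epsilon\lesssim\nu\lesssim\mu$.

Neither model follows Debye scaling in general, since that would keep $B_{\max}/B_D$ fixed. In cristobalite this ratio is of order $(\sqrt\epsilon+p)^{-2}$. In the rebonded network it is of order $\sqrt{\mu/\epsilon}$, which decreases when the voids shrink but increases when the coordination rises. Deviations of either sign are therefore possible.

These results have several limits. The laws for the peak hold up to constant factors, and the dependence of $\epsilon$, $p$ and $\delta$ on the mass density is an input, so we do not offer a fit to the data. The weight (2) is a model of rebonding and is not derived from a cooling history. In that ensemble we have bounded the position of the maximum of $B$ from above only. Finally, we have left out prestress, which lowers the BP of simulated silica [11].

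## V. Conclusion

We have proved laws for the Boson peak under densification in two three-dimensional network models, uniformly in the sample size. Stiffening the weak interactions shifts and lowers the peak in both. Adding strong constraints shifts it when the tetrahedral network is preserved, and suppresses it without a corresponding shift in the rebonded ensemble. The two readings of the early experiments [1,2] are thus each realized in a definite model.

The main open step is to establish (F1)–(F3) for an amorphous network of intact tetrahedra. These conditions involve only the uniformly stiffened network, so they could also be tested directly on simulated glasses.
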